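\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \A {\mathcal A}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Lifting Li-Yorke chaos]{Conditions under which Li-Yorke chaos
lifts to a minimal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be an extension of minimal systems and suppose that $Y$ is
chaotic in the sense of Li and Yorke. Akin, Glasner, Huang, Shao and Ye
left open whether $X$ must be chaotic, and also the corresponding question
for strong Li-Yorke chaos. We settle both questions. For a compact
metrizable group $L$, Li-Yorke chaos lifts through all minimal
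$L$-extensions if and only if $L$ is a Lie group, while strong Li-Yorke
chaos does so if and only if $L$ is trivial. Li-Yorke chaos lifts through
every finite-to-one extension, but it can disappear in an inverse limit of
such extensions. For an arbitrary extension we show that $X$ contains an
infinite scrambled set, and this cardinality cannot be improved.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A dynamical system is chaotic in the sense of Li and Yorke \cite{LY} if it
has uncountably many points, any two of which come arbitrarily close under
iteration without being asymptotic. Many hypotheses force this behavior.
Among them are positive entropy \cite{BGKM}, Devaney chaos and scattering
\cite{HY}, and, for minimal systems, failure of the PI property
\cite{AGHSY} (see also \cite{SY} and \cite{Dai}). Much less is known about
the way the property travels along factor maps. It asserts only that some
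part of the system is chaotic, so one expects it to pass from a factor to
an extension, as positive entropy does. Without minimality this is false:
Blanchard \cite[Example 1]{B} describes a non-chaotic system with a chaotic
factor, in which the chaos comes from a periodic point.

For minimal systems, where extensions are the building blocks of structure
theory, the earlier results point the other way. The existence of a single
Li-Yorke pair passes to extensions \cite{BGKM}. Akin, Glasner, Huang, Shao
and Ye proved that proximal sets can be lifted and that uniform chaos passes
to minimal extensions \cite[Lemma 5.6 and Theorem 5.7]{AGHSY}. They left open
whether the same is true of Li-Yorke chaos itself, and of strong Li-Yorke
chaos \cite[Remark 5.8]{AGHSY}. The difficulty is that different pairs in a
scrambled set may approach each other at unrelated times. Each pair can be
lifted, but the lifts need not fit together.

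\medskip

In this paper we solve both problems. The answer turns on whether the
structure group has small subgroups: \emph{Li-Yorke chaos lifts through all
minimal extensions by a compact metrizable group $L$ exactly when $L$ is a
Lie group} (Theorem \ref{main}). Section \ref{s-pre} contains the
definitions and some elementary lemmas. In Section \ref{s-lie} we prove the
lifting theorem for Lie groups, and we deduce that chaos lifts through every
extension with a finite fiber. Section \ref{s-arb} treats arbitrary
extensions. There we show that a minimal extension of a chaotic system always
has an infinite scrambled set. We also show that it is chaotic whenever the
base is built by a finite tower of a familiar kind. In Section \ref{s-ex} we
construct, for every non-Lie group $L$, a minimal $L$-extension of a chaotic
system in which all scrambled sets are countable. The same method shows that
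strong Li-Yorke chaos can be destroyed by any nontrivial group, even by
$\Z/2$. A table in Section \ref{s-table} collects the results.

Several of our tools have a history. Moving a point by minimal idempotents
to produce a proximal set is the device of \cite[Lemma 5.6]{AGHSY}. The
function $F$ of Section \ref{s-pre} comes from Furstenberg's work on distal
flows \cite{F}. The groups $H(N)$ of Section \ref{s-lie} are topological
Mackey groups, and adding parameters until a rank stops decreasing is a
familiar idea in model theory. The construction of Section \ref{s-ex} is a
variant, over a compact alphabet, of generalized Morse sequences \cite{K}
and of constant length substitutions, whose scrambled sets were studied in
\cite{BDM}. For background on enveloping semigroups see \cite{Au} and
\cite{HS}.

\section{Preliminary definitions and results}\label{s-pre}

\subsection{Chaos and extensions}

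A \emph{system} is a nonempty compact metric space $(X,d)$ with a
homeomorphism $T$. We use the letter $T$ for all systems, and products carry
the diagonal action. A point is \emph{minimal} if its orbit closure is a
minimal set.

A pair $(x,x')$ is \emph{proximal} if $\liminf_{n\to\infty}d(T^nx,T^nx')=0$
and \emph{asymptotic} if $d(T^nx,T^nx')\to0$ as $n\to\infty$. Being
asymptotic is an equivalence relation, and we speak of \emph{asymptotic
classes}. A set is \emph{scrambled} if every pair of distinct points in it is
proximal and not asymptotic. It is \emph{strongly scrambled} if every such
pair is proximal and forward recurrent in $X\times X$. A system with an
uncountable scrambled set is \emph{Li-Yorke chaotic}, or simply
\emph{chaotic}. One with an uncountable strongly scrambled set is
\emph{strongly chaotic}. Following \cite{AGHSY}, a system is \emph{uniformly
chaotic} if it contains a Cantor set $C$ such that $T^n|_C$ tends uniformly to
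the identity along one sequence $n\to\infty$, and
$\operatorname{diam}T^nC\to0$ along another.

An \emph{extension} $\pi:X\to Y$ is a continuous surjection commuting with
$T$. It is \emph{proximal} if any two points in the same fiber are proximal.
Let $L$ be a compact metrizable group. We call $\pi$ an \emph{$L$-extension}
if $L$ acts continuously and freely on $X$ on the right, commuting with $T$,
and the fibers of $\pi$ are the $L$-orbits. A property \emph{lifts} through
$\pi$ if $X$ has it whenever $Y$ does.

\subsection{Minimal idempotents}

The semigroup $\beta\N$ acts on every system, compatibly with products and
extensions. Its minimal left ideals lie in $\beta^*\N=\beta\N\setminus\N$,
and their idempotents are called \emph{minimal idempotents}. We use the
following standard facts.

\begin{enumerate}
\item[(E1)] Every nonempty closed left ideal contains a minimal left ideal,
and every minimal left ideal contains an idempotent.
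\item[(E2)] A pair $(x,x')$ is proximal if and only if $px=px'$ for some
$p\in\beta^*\N$, and then $p$ can be taken to be a minimal idempotent. The
pair is asymptotic if and only if $px=px'$ for all $p\in\beta^*\N$.
\item[(E3)] Let $M$ be a minimal left ideal. If $u,v\in M$ are idempotents
then $uv=u$. A point $w$ is minimal if and only if some idempotent of $M$
fixes it, and then $Mw$ is its orbit closure.
\end{enumerate}

A set $P\subset X$ is a \emph{proximal set} if $pP$ is a single point for
some $p\in\beta^*\N$. This is stronger than being pairwise proximal. Put
$$
F(x,x')=\inf_{n\ge0}d(T^nx,T^nx').
$$
Then $F\le d$, and $F(x,x')=0$ exactly when $(x,x')$ is proximal. The sets
$\{F\ge\delta\}$ are closed and forward invariant. Hence
\begin{equation}\label{e-F}
F(px,px')\ge F(x,x')\qquad(p\in\beta\N),
\end{equation}
and $F$ is constant on each minimal subset of $X\times X$. In particular $F$
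is positive at every minimal point off the diagonal.

\subsection{Some elementary lemmas}

\begin{lem}\label{elem}
\begin{enumerate}
\item A system is chaotic if and only if some pairwise proximal set meets
uncountably many asymptotic classes.
\item If a subsystem of $X^r$ is chaotic then $X$ is chaotic.
\item Chaos lifts through proximal extensions.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose one point from each class. For (2), note that two points of
$X^r$ are asymptotic if and only if all their coordinates are. So some
coordinate projection of an uncountable scrambled set meets uncountably many
asymptotic classes, and (1) applies. For (3), let $x,x'$ lie over a proximal
pair. For some $p$ the points $px,px'$ lie in one fiber, so $qpx=qpx'$ for
some $q$. Thus any choice of lifts of a scrambled set is scrambled.
\end{proof}

The next lemma is \cite[Lemma 5.6(2)]{AGHSY}. We recall its proof, since we
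will use the idea repeatedly.

\begin{lem}\label{proxlift}
Let $\pi:X\to Y$ be an extension of minimal systems. Every proximal set
$P\subset Y$ is the one-to-one image of a proximal set in $X$. If $P$ is
scrambled then so is this lift.
\end{lem}

\begin{proof}
The elements of $\beta^*\N$ which collapse $P$ form a closed left ideal. Let
$M$ be a minimal left ideal inside it and $u\in M$ an idempotent, with
$uP=\{c\}$. Choose $x=ux$ over $c$, and for $t\in P$ an idempotent
$v_t\in M$ fixing $t$. Then $\pi(v_tx)=v_tut=t$ and $uv_tx=x$. Finally, the
image of an asymptotic pair is asymptotic.
\end{proof}

\begin{lem}\label{type}
Let $f,f'$ be asymptotic points of a system $W$, and let $t,t'$ be proximal
points of a system $Y$. If $(f,t)$ and $(f',t')$ are minimal points of
$W\times Y$, they have the same orbit closure.
\end{lem}

\begin{proof}
If $p\in\beta^*\N$ and $pt=pt'$ then $p(f,t)=p(f',t')$, so the two minimal
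sets meet.
\end{proof}

\section{A lifting theorem and applications}\label{s-lie}

\subsection{Extensions by Lie groups}

\begin{thm}\label{lie}
Let $L$ be a compact Lie group, possibly disconnected or finite, and let
$\pi:X\to Y$ be an $L$-extension of minimal systems. If $Y$ is chaotic then
so is $X$.
\end{thm}

Throughout this subsection $S\subset Y$ is an uncountable scrambled set, and
we assume, for a contradiction, that $X$ is not chaotic. The plan is to choose
the lifts of the points of $S$ so that they all stand in the same position
relative to a tuple of reference points. The absence of chaos in $X$ will
supply as many reference points as we need.

Let $L$ act on $X^k\times X$ through the last coordinate. If
$N\subset X^k\times X$ is a minimal set then so is $N\ell$ for each
$\ell\in L$. Hence
$$
H(N)=\{\ell\in L:N\ell=N\}=\{\ell\in L:N\ell\cap N\ne\emptyset\}
$$
is a closed subgroup of $L$.

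\begin{de}
A \emph{frame} $(D,N,f_t,x_t)$ consists of an uncountable set $D\subset S$, a
minimal set $N\subset X^k\times X$ for some $k\ge0$, and points
$(f_t,x_t)\in N$, $t\in D$, such that $\pi(x_t)=t$ and the tuples
$f_t\in X^k$ are pairwise asymptotic.
\end{de}

Frames exist: take $k=0$, $N=X$ and arbitrary lifts. In a strictly decreasing
sequence of closed subgroups of $L$, each step lowers either the dimension or,
keeping the dimension, the number of components. So there is no infinite such
sequence, and we can fix a frame $(D,N,f_t,x_t)$ for which
$$
H=H(N)
$$
is minimal under inclusion among the groups of all frames. This is the only
use of the assumption that $L$ is a Lie group.

A \emph{refinement} is a frame $(D',N',f'_t,x_t)$ with $D'\subset D$, with the
same lifts $x_t$, and with $f_t$ an initial segment of $f'_t$. Deleting the
additional coordinates maps $N'$ onto $N$. Therefore $H(N')\subset H$, and by
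the choice of $H$,
\begin{equation}\label{e-H}
H(N')=H\quad\text{for every refinement.}
\end{equation}

\begin{lem}\label{extend}
Let $(D',N',f'_t,x_t)$ be a refinement, $u$ a minimal idempotent, and
$c\in X$ a point with $uc=c$. Then there is a refinement
$(D'',N'',(f'_t,c_t),x_t)$ with $D''\subset D'$, $c_t\in X$ and $uc_t=c$ for
all $t\in D''$.
\end{lem}

\begin{proof}
Let $M$ be the minimal left ideal containing $u$. For $t\in D'$ choose an
idempotent $v_t\in M$ fixing $(f'_t,x_t)$, and put $c_t=v_tc$. Then
$uc_t=uc=c$, so the points $c_t$ are pairwise proximal. Since $X$ is not
chaotic, Lemma \ref{elem}(1) gives an uncountable set $D''\subset D'$ on which
they are pairwise asymptotic. The point $(f'_t,c_t,x_t)$ is fixed by $v_t$, so
its orbit closure $N_t$ is minimal. It remains to show that $N_t$ does not
depend on $t\in D''$.

Fix $t_0\in D''$. By Lemma \ref{type} the points $(f'_t,c_t,t)$, $t\in D''$,
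all have the same orbit closure. Thus $N_t$ and $N_{t_0}$ have the same image
when $\pi$ is applied to the last coordinate, and so $N_t=N_{t_0}\ell_t$ for
some $\ell_t\in L$. Deleting the new coordinate gives $N'=N'\ell_t$. Hence
$\ell_t\in H$ by \eqref{e-H}.

Now $(D'',N_{t_0},(f'_t,c_t),x_t\ell_t^{-1})$ is a frame, and
$H(N_{t_0})\subset H(N')=H$. By the choice of $H$ we have $H(N_{t_0})=H$.
Therefore $N_t=N_{t_0}\ell_t=N_{t_0}$.
\end{proof}

\begin{lem}\label{key}
For every $s\in D$ and $\delta>0$, the set
$D_1=\{t\in D:F(x_s,x_t)\ge\delta\}$ is countable.
\end{lem}

\begin{proof}
Call points $z_1,\dots,z_m\in X$ \emph{separated} if $F(z_i,z_j)\ge\delta$
for $i\ne j$. Since $F\le d$ and $X$ is compact, the size of a separated set
is bounded. For a minimal set $N'\subset X^k\times X$ and a point $g$ of its
projection to $X^k$, write $N'[g]=\{z:(g,z)\in N'\}$. Let $m(N')$ be the
largest size of a separated subset of $N'[g]$. This number does not depend on
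$g$. Indeed the projection is minimal, so any other point of it has the form
$pg$, and by \eqref{e-F} $p$ carries a separated subset of $N'[g]$ to a
separated subset of $N'[pg]$ of the same size.

Suppose that $D_1$ is uncountable. Restricting our frame to $D_1$ gives a
refinement. Among all refinements $(D',N',f'_t,x_t)$ with $D'\subset D_1$,
choose one for which $m=m(N')$ is least.

Take $t_0\in D'$. As $s$ and $t_0$ are proximal, there is a minimal idempotent
$u$ with $us=ut_0$. Put
$$
c=ux_s,\qquad g=uf'_{t_0}.
$$
By (E2), $g=uf'_t$ for all $t\in D'$. We claim that $c\in N'[g]$. We have
$c=(ux_{t_0})\ell$ for some $\ell\in L$, and $uf_s=uf_{t_0}$. So the point
$u(f_s,x_s)$ of $N$ is also the point $\bigl(u(f_{t_0},x_{t_0})\bigr)\ell$ of
$N\ell$. Thus $\ell\in H=H(N')$, and
$(g,c)=\bigl(u(f'_{t_0},x_{t_0})\bigr)\ell\in N'$, as claimed.

Apply Lemma \ref{extend} with this $u$ and $c$, and fix $t\in D''$. Then
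$$
(g,c,ux_t)=u(f'_t,c_t,x_t)\in N''.
$$
By the choice of $m$ we have $m(N'')\ge m$, so $N''[(g,c)]$ contains separated
points $z_1,\dots,z_m$. These points lie in $N'[g]$, and so does $c$. Since
$N'[g]$ has no separated subset of size $m+1$, there is an $i$ with
$F(c,z_i)<\delta$.

The pairs $(c,z_i)$ and $(c,ux_t)$ both lie in the projection of $N''$ to its
last two coordinates. This projection is a minimal set, so $F$ is constant on
it. Using \eqref{e-F} we get
$$
F(x_s,x_t)\le F(ux_s,ux_t)=F(c,ux_t)=F(c,z_i)<\delta .
$$
This contradicts $t\in D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
By Lemma \ref{key}, for each $s\in D$ the point $x_s$ is proximal to $x_t$ for
all but countably many $t\in D$. By transfinite recursion we can therefore
choose distinct $t_\alpha\in D$, $\alpha<\omega_1$, such that the points
$x_{t_\alpha}$ are pairwise proximal. No two of them are asymptotic, because
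their images are distinct points of $S$. So $X$ is chaotic, contrary to our
assumption.
\end{proof}

\subsection{Some applications}

We say that an extension $X\to Y$ of minimal systems is of \emph{Lie type} if
there are a compact Lie group $L$, a minimal $L$-extension $Z\to Y$ and a
closed subgroup $K\subset L$ such that $X\to Y$ is the natural map
$Z/K\to Z/L$. By the chain condition used above, there are then
$\ell_1,\dots,\ell_r\in L$ such that
\begin{equation}\label{e-core}
K_0=\bigcap_{i=1}^r\ell_iK\ell_i^{-1}
\end{equation}
is the intersection of all conjugates of $K$. In particular $K_0$ is normal.

\begin{cor}\label{finite}
Let $\pi:X\to Y$ be an extension of minimal systems. Chaos lifts through $\pi$
in each of the following cases:
\begin{enumerate}
\item $\pi$ is of Lie type;
\item at least one fiber of $\pi$ is finite;
\item $\pi$ is a finite composition of proximal extensions and extensions as
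in {\rm(1)} and {\rm(2)}.
\end{enumerate}
\end{cor}

\begin{proof}
Assume that $Y$ is chaotic.

(1) The system $Z/K_0$ is a minimal $L/K_0$-extension of $Y$, so it is chaotic
by Theorem \ref{lie}. The map $z\mapsto(z\ell_1K,\dots,z\ell_rK)$ embeds it in
$X^r$. Now apply Lemma \ref{elem}(2).

(2) Consider minimal points $(x_1,\dots,x_r)\in X^r$ whose coordinates are
distinct and lie in one fiber. Every point of the orbit closure $Z$ of such a
tuple has the same properties, and $Z$ maps onto $Y$. So $r$ is at most the
size of the finite fiber. Take $r$ as large as possible, and let $L$ be the
group of those permutations of the coordinates which preserve $Z$. It acts
freely on $Z$.

We claim that $Z/L\to Y$ is proximal. Let $z,z'\in Z$ lie over the same point
and let $u$ be a minimal idempotent. The coordinates of $uz$ and $uz'$ lie in
one fiber and are all fixed by $u$. By the maximality of $r$, the tuple $uz'$
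is a permutation of $uz$. This permutation belongs to $L$ because $Z$ is
minimal, and the claim follows. Now $Z/L$ is chaotic by Lemma \ref{elem}(3),
$Z$ is chaotic by Theorem \ref{lie}, and $X$ is chaotic by
Lemma \ref{elem}(2).

(3) This follows from (1), (2) and Lemma \ref{elem}(3).
\end{proof}

\section{Arbitrary extensions}\label{s-arb}

\subsection{Infinite scrambled sets}

The definition of chaos says nothing about the simultaneous proximality of
three or more points. In a minimal system, however, it has the following
consequence.

\begin{thm}\label{infinite}
A chaotic minimal system $Y$ contains an infinite set which is both scrambled
and proximal. Hence every minimal extension of $Y$ contains an infinite
scrambled set.
\end{thm}

\begin{proof}
Let $S$ be an uncountable scrambled set, $M$ a minimal left ideal and $u\in M$
an idempotent. If $uS$ is countable, then $u$ is constant on an uncountable
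subset of $S$ and we are done.

Otherwise $uS$ has a non-isolated point $c$. Choose $t_j\in S$ with
$ut_j\ne c$ and $ut_j\to c$. The pairs $(c,ut_j)$ are fixed by $u$, hence
minimal, and so
$$
0<F(c,ut_j)\le d(c,ut_j)\to0 .
$$
Passing to a subsequence, we may assume that the numbers $F(c,ut_j)$ are
distinct. Then the pairs $(c,ut_j)$ have distinct orbit closures.

Let $v_j\in M$ be an idempotent fixing $t_j$ and put $c_j=v_jc$. The point
$(c_j,t_j)=v_j(c,ut_j)$ is minimal and has the same orbit closure as
$(c,ut_j)$. By Lemma \ref{type}, $c_i$ and $c_j$ are not asymptotic when
$i\ne j$. Since $uc_j=c$ for all $j$, the set $\{c_j\}$ is infinite, proximal
and scrambled. The last assertion follows from Lemma \ref{proxlift}.
\end{proof}

\subsection{Finite towers}

Under a structural assumption on the base, the same argument gives an
uncountable set.

\begin{thm}\label{tower}
Let $Y=Y_k\to Y_{k-1}\to\dots\to Y_0$ be a finite tower of minimal systems
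with $Y_0$ a point. Suppose that each map in the tower is proximal, or has a
finite fiber, or is of Lie type, or is an extension by a compact metrizable
group. If $Y$ is chaotic, it contains an uncountable set which is both
scrambled and proximal. In that case every minimal extension of $Y$ is chaotic.
\end{thm}

\begin{proof}
Fix a minimal left ideal $M$ and an idempotent $u\in M$. Let $y=uy\in Y_{j-1}$
and let $\Phi$ be the set of points of $Y_j$ over $y$ which are fixed by $u$.

\medskip
\noindent{\bf Claim:} There are $r\ge1$ and $c\in\Phi^r$ such that the points
$(c,z)$, $z\in\Phi$, have pairwise distinct orbit closures.

\medskip
\noindent{\it Proof of Claim:}
Distinct points of $\Phi$ are not proximal. So for a proximal map $\Phi$ is a
single point. If the map has a finite fiber, some $p\in M$ sends $\Phi$
injectively into that fiber, so $\Phi$ is finite. In both cases let $c$ list
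the points of $\Phi$. On the orbit closure of $(c,z)$ the first $r$
coordinates remain distinct, and the last coordinate repeats the one
corresponding to $z$. This proves the claim in these cases.

In the other two cases $Y_j=Z/K$ and $Y_{j-1}=Z/L$, and there is a normal
subgroup $K_0\subset K$ of $L$ of the form \eqref{e-core}. (For a group
extension $K$ is trivial.) Choose $w=uw\in Z$ over $y$. Then
$\Phi=\{w\ell K:\ell\in L\}$, and we put $c=(w\ell_1K,\dots,w\ell_rK)$. The
orbit closure of $(c,w\ell K)$ consists of the points
$(w'\ell_1K,\dots,w'\ell_rK,w'\ell K)$, $w'\in Z$. If such a point begins with
$c$, then $w'\in wK_0$, and so $w'\ell K=w\ell K$. This proves the claim.

\medskip

Let $S\subset Y$ be an uncountable scrambled set. As before we may assume that
$uS$ is uncountable. Let $j\ge1$ be the least index such that the image of $uS$
in $Y_j$ is uncountable. After shrinking $S$, the images $z_t\in Y_j$ of the
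points $ut$, $t\in S$, are distinct and lie over a single point
$y\in Y_{j-1}$. Take $c$ as in the claim and lift it to
$\hat c=u\hat c\in Y^r$.

For $t\in S$ let $v_t\in M$ be an idempotent fixing $t$, and put
$c_t=v_t\hat c$. The point $(c_t,t)=v_t(\hat c,ut)$ is minimal, and its orbit
closure maps onto that of $(c,z_t)$. By the claim and Lemma \ref{type}, no two
of the tuples $c_t$ are asymptotic. Hence in some coordinate they meet
uncountably many asymptotic classes. As $uc_t=\hat c$ for all $t$, one
representative from each of these classes gives the required set. The last
assertion follows from Lemma \ref{proxlift}.
\end{proof}

Theorem \ref{tower} applies, for instance, to Toeplitz systems, to every
minimal system with a finite fiber over its maximal equicontinuous factor, and
to minimal almost one-to-one extensions of nilsystems.

\section{Extensions which destroy chaos}\label{s-ex}

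\subsection{A construction}

Let $L$ be a compact metrizable group acting continuously and freely on the
right on a compact metric space $E$. Suppose we are given a closed symmetric
set $\A\subset E\times E$ containing the diagonal, whose elements we call
\emph{aligned} pairs, and a continuous function $\rho:\A\to[0,\infty)$ which
vanishes exactly on the diagonal. Let $\Theta$ be a family of continuous
$L$-equivariant maps $E\to E$ such that:

\begin{enumerate}
\item[(C1)] for all $a,b\in E$ there is $\theta\in\Theta$ with $\theta a=b$;
\item[(C2)] each $\theta\in\Theta$ maps aligned pairs to aligned pairs and
preserves $\rho$;
\item[(C3)] for each $\theta\in\Theta$, among any three points of $\theta E$
some two are aligned.
\end{enumerate}

\begin{prop}\label{machine}
There are an $L$-extension $\pi:X\to Y$ of minimal systems, an $L$-equivariant
embedding $a\mapsto x_a$ of $E$ in $X$, and a continuous map $\ev:X\to E$ with
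$\ev(x_a)=a$, which have the following properties.
\begin{enumerate}
\item For every $\theta\in\Theta$ there is a sequence $t_k\to\infty$ such that
$T^{t_k}x_a\to x_{\theta a}$ for all $a\in E$.
\item For every $t\ge1$ there is a nonempty composition $\phi_t$ of members of
$\Theta$ such that $\ev(T^tx_a)=\phi_ta$ for all $a\in E$.
\item If $a\ne b$ are aligned, then $x_a$ and $x_b$ are not proximal.
\item Every scrambled subset of $X$ with at least three points is contained in
$T^j\{x_a:a\in E\}$ for some $j\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The space of continuous maps $E\to E$ is separable in the uniform metric. So
there is a sequence $\theta_0,\theta_1,\dots$ in $\Theta$ such that every
member of $\Theta$ is the uniform limit of a subsequence. Put $m_n=(3^n-1)/2$,
and define words $B_n(a)$ over $E$, indexed by $[-m_n,m_n]$, by
$$
B_0(a)=a,\qquad B_{n+1}(a)=B_n(\theta_na)\,B_n(a)\,B_n(\theta_na).
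$$
Each $B_n(a)$ is the central part of $B_{n+1}(a)$, so these words determine a
sequence $\xi_a\in E^{\Z}$. It depends continuously and equivariantly on $a$.

Let $\Z_3$ be the group of $3$-adic integers, and define $T$ on
$\Z_3\times E^{\Z}$ by $T(z,\xi)=(z+1,\xi(\cdot+1))$. Put $x_a=(0,\xi_a)$ and
$\ev(z,\xi)=\xi(0)$. Let $X$ be the closure of $\{T^jx_a:j\in\Z,\ a\in E\}$.
The group $L$ acts freely on $X$ through the entries of $\xi$, and we put
$Y=X/L$. Every $(z,\xi)\in X$ satisfies
\begin{equation}\label{e-block}
\xi|_{[t-m_n,\,t+m_n]}=B_n(\xi(t))\quad\text{whenever }z+t\in3^n\Z_3,
\end{equation}
because this condition is closed and invariant and holds for the points $x_a$.
In particular the points of $X$ with $z=0$ are exactly the $x_a$.

Property (2) is immediate from the definition of the words. Property (3)
follows from (2) and (C2), since a set $\{\rho=\text{const}>0\}$ is compact and
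misses the diagonal. For (1), suppose $\theta_{n_k}\to\theta$. The word of
$\xi_a$ centered at $3^{n_k}$ is $B_{n_k}(\theta_{n_k}a)$, and $3^{n_k}\to0$ in
$\Z_3$. So $t_k=3^{n_k}$ will do.

Next we check minimality. The $\omega$-limit set of any point of $X$ maps onto
$\Z_3$, so it contains some $x_a$. By (1) and (C1) it contains every $x_b$, and
hence it is all of $X$.

It remains to prove (4). Proximal points have the same first coordinate. So it
suffices to show that three distinct points $(z,\xi_1),(z,\xi_2),(z,\xi_3)$ of
$X$ with $z\notin\Z$ cannot form a scrambled set.

For fixed $n$ the intervals in \eqref{e-block} partition $\Z$. Let $I_n(t)$ be
the one which contains $t$. It is one of the three thirds of $I_{n+1}(t)$.
There is a $t_0$ such that $\bigcup_nI_n(t_0)\supset[t_0,\infty)$. Indeed, if
the right endpoints of the $I_n(0)$ are unbounded, take $t_0=0$. Otherwise they
are eventually equal to some $t^*$, and we take $t_0=t^*+1$.

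If $I_n(t_0)$ were the middle third of $I_{n+1}(t_0)$ for all large $n$, these
intervals would have a common center $t$, and then $z+t=0$. As $z\notin\Z$, the
interval $I_n(t_0)$ is an outer third for infinitely many $n$. For such $n$,
each $\xi_i$ reads $B_n(\theta_na_i)$ on $I_n(t_0)$, for some $a_i\in E$. By
(C3) and (C2) there are $i\ne j$ such that the pairs $(\xi_i(t),\xi_j(t))$,
$t\in I_n(t_0)$, are aligned and have a common value of $\rho$. The same $i,j$
occur for infinitely many $n$, so this holds for all $t\ge t_0$. If the common
value is zero, the two points are asymptotic. If it is positive, they are not
proximal.
\end{proof}

We write $y_a=\pi(x_a)$. Thus $y_a=y_b$ if and only if $b\in aL$, and by (1),
\begin{equation}\label{e-omega}
(y_{\theta a},y_{\theta b})\ \text{is in the $\omega$-limit set of}\
(y_a,y_b)\qquad(\theta\in\Theta).
\end{equation}

The following notation is common to the two examples. Let $C$ be the compact
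group of sequences $c=(c_0,c_1,\dots)$ with entries in $\Z/2=\{0,1\}$. Let
$\nu(c)$ be the index of the first nonzero entry, with $\nu(0)=\infty$, and let
$\|c\|=2^{-\nu(c)}$. Fix a bi-invariant metric $d_L$ on $L$, and let
$V=C\times L$ be the product group. In both examples the last coordinate of $E$
lies in $L$, and $L$ acts on it by right multiplication.

\subsection{The non-Lie case}

\begin{thm}\label{nonlie}
Let $L$ be a compact metrizable group which is not a Lie group. There is an
$L$-extension $X\to Y$ of minimal systems such that $Y$ contains a scrambled
Cantor set, while every scrambled subset of $X$ is countable.
\end{thm}

\begin{proof}
By the Peter-Weyl theorem, a sequence of finite dimensional unitary
representations separates the points of $L$. No finite sum of them is faithful,
since $L$ is not a Lie group. The kernels of the partial sums are thus
nontrivial closed normal subgroups $L_0\supset L_1\supset\cdots$ with trivial
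intersection. Their diameters tend to zero. Put $L_\infty=\{1\}$ and choose
$h_n\in L_n\setminus\{1\}$. Define
$$
\rho\bigl((c,\ell),(c',\ell')\bigr)
=\|c+c'\|+d_L\bigl(\ell^{-1}\ell',\,L_{\nu(c+c')}\bigr).
$$
This function is continuous on $V\times V$, vanishes exactly on the diagonal,
and is invariant under left translations.

\medskip
\noindent{\bf Step 1: the alphabet and the maps.}
Let
$$
E=\{(s,c,\ell)\in C\times V:\ s_j=0\text{ for all }j\ge\nu(c)\},
$$
a closed subset of $C\times V$. For $r\in C$ define $e_r:V\to E$ by
$e_r(c,\ell)=(s,c,\ell)$, where $s_j=r_j$ for $j<\nu(c)$ and $s_j=0$ otherwise.
We call the sets $e_r(V)$ \emph{lines}. The point $(s,c,\ell)$ lies on the line
$e_s(V)$. Two points are aligned if they lie on a common line. The set of
aligned pairs is closed, because $(r,v)\mapsto e_r(v)$ is continuous. On aligned
pairs we compute $\rho$ from the $V$-coordinates.

Let $R(s_0,s_1,\dots)=(0,s_0,s_1,\dots)$. For $\sigma\in C$ define
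$q_\sigma:E\to V$ by $q_0(s,c,\ell)=(c+Rs,\ell)$ and
$$
q_\sigma(s,c,\ell)=\bigl(c+R(s+s_n\sigma),\ h_n^{\,s_n}\ell\bigr)
\qquad\text{if }n=\nu(\sigma)<\infty .
$$
Each $q_\sigma$ is continuous and equivariant. Since $h_n\to1$, the point
$q_\sigma(a)$ also depends continuously on $\sigma$. Let $\Theta$ consist of the
maps
$$
a\mapsto e_r\bigl(w\,q_\sigma(a)\bigr),\qquad r,\sigma\in C,\ w\in V.
$$
Conditions (C1) and (C3) are clear.

For (C2) we must show that $q_\sigma$ preserves $\rho$ on each line. Let
$(s,c,\ell)$ and $(s',c',\ell')$ lie on one line, and put $i=\nu(c+c')$. On a
given line $s_j$ depends only on $c_0,\dots,c_j$, so $s$ and $s'$ agree at all
indices $j<i$. If $i=\infty$, both $V$-coordinates undergo the same left
translation. Let $i<\infty$. For $\sigma=0$ it is enough to note that $Rs$ and
$Rs'$ agree at all indices $j\le i$. Now let $n=\nu(\sigma)<\infty$.

If $n<i$ then $s_n=s'_n$, and if $n\ge i$ then $\sigma$ vanishes below $i$. In
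both cases $R(s+s_n\sigma)$ and $R(s'+s'_n\sigma)$ agree at all indices
$j\le i$. So the $C$-coordinates of the two images still differ for the first
time at $i$. If $n<i$, the two $L$-coordinates are multiplied by the same
element. If $n\ge i$, they are multiplied by elements of the normal subgroup
$L_i$. In both cases the coset $L_i\ell^{-1}\ell'$ is unchanged, and therefore
so is $d_L(\ell^{-1}\ell',L_i)$. This proves (C2). Let $X\to Y$ be the extension
given by Proposition \ref{machine}.

\medskip
\noindent{\bf Step 2: $Y$ is chaotic.}
Put $a_s=(s,0,1)\in E$ for $s\in C$. The map $s\mapsto y_{a_s}$ is continuous
and one-to-one. Let $s\ne s'$, $\sigma=s+s'$ and $n=\nu(\sigma)$. Then
$s_n\ne s'_n$, so $s+s_n\sigma=s'+s'_n\sigma$. Hence $q_\sigma(a_s)$ and
$q_\sigma(a_{s'})$ have the same $C$-coordinate. Their images under $e_0$ lie in
one $L$-orbit, so $y_{a_s}$ and $y_{a_{s'}}$ are proximal by \eqref{e-omega}. On
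the other hand $q_0(a_s)$ and $q_0(a_{s'})$ have different $C$-coordinates. By
\eqref{e-omega} again, the pair is not asymptotic.

\medskip
\noindent{\bf Step 3: scrambled sets in $X$ are countable.}
By Proposition \ref{machine}(4) it suffices to show that a set $A\subset E$ is
countable if the points $x_a$, $a\in A$, are pairwise proximal.

If $(s,c,\ell)\in E$ and $c\ne0$, then $s$ has finite support. All such points
therefore lie on countably many lines, and by Proposition \ref{machine}(3) each
line contains at most one point of $A$. We finish by showing that $A$ has at
most two points with $c=0$.

Let $a=(s,0,\ell)$ and $a'=(s',0,\ell')$ be distinct points of $A$. For $t\ge1$
the pair $(\phi_ta,\phi_ta')$ is aligned. By (C2), its value of $\rho$ is
$\rho(q_\sigma a,q_\sigma a')$, where $\sigma$ belongs to the first map applied
in $\phi_t$. Proximality gives $\inf_\sigma\rho(q_\sigma a,q_\sigma a')=0$, and
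by compactness $q_\sigma a=q_\sigma a'$ for some $\sigma$. If $\sigma=0$, or if
$s$ and $s'$ agree at $\nu(\sigma)$, this equation gives $a=a'$. So neither
happens, and the equation says that
\begin{equation}\label{e-hol}
\sigma=s+s'\ne0\qquad\text{and}\qquad
h_n^{\,s_n}\ell=h_n^{\,s'_n}\ell',\quad\text{where } n=\nu(s+s').
\end{equation}
In particular $s\ne s'$ and $\ell\ne\ell'$.

Suppose that $A$ contained three points $(s,0,\ell)$, $(s',0,\ell')$,
$(s'',0,\ell'')$. Let $n$ be the first index at which $s,s',s''$ do not all
agree. We may assume that $s_n=s'_n\ne s''_n$. Then
$\nu(s+s'')=\nu(s'+s'')=n$, and \eqref{e-hol} gives
$$
h_n^{\,s_n}\ell=h_n^{\,s''_n}\ell''=h_n^{\,s'_n}\ell' .
$$
Hence $\ell=\ell'$, a contradiction.
\end{proof}

\begin{rem}
By Theorem \ref{lie} each of the systems $X/L_n$ in this example is chaotic,
although their inverse limit $X$ is not. For $L=(\Z/2)^{\N}$ we obtain a
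non-chaotic minimal system which is an inverse limit of chaotic systems under
finite-to-one maps. The example also shows that ``infinite'' cannot be replaced
by ``uncountable'' in either assertion of Theorem \ref{infinite}. Indeed, by
Lemma \ref{proxlift}, every proximal scrambled subset of $Y$ is countable.
\end{rem}

\subsection{The case of strong chaos}

\begin{thm}\label{strong}
Let $L$ be a nontrivial compact metrizable group. There is an $L$-extension
$X\to Y$ of minimal systems such that $Y$ contains a strongly scrambled Cantor
set, while every strongly scrambled subset of $X$ has at most five points.
\end{thm}

\begin{proof}
Fix $h\in L\setminus\{1\}$. This time let $\rho$ be the left invariant metric
$\|c+c'\|+d_L(\ell,\ell')$ on $V$, and let
$$
E=\{(s,\lambda,c,\ell)\in C\times[-1,1]\times V:\ |\lambda|=\|s+c\|\}.
$$
For $r\in C$ put $e_r^{\pm}(c,\ell)=(r,\pm\|r+c\|,c,\ell)$. The sets
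$e_r^\pm(V)$ are the \emph{lines}, and they cover $E$. As before, two points
are aligned if they lie on a common line, this is a closed condition, and
$\rho$ is computed from the $V$-coordinates. The family $\Theta$ consists of the
\emph{collapses}
$$
(s,\lambda,v)\mapsto e_r^{\pm}\bigl(w\,(\sigma,h)^{s_n}\,v\bigr)
\qquad(r,\sigma\in C,\ w\in V,\ n\ge0)
$$
and the \emph{foldings}
$$
(s,\lambda,v)\mapsto
\begin{cases}
e_r^+(v)&\text{if }s_n=0,\\
e_{r'}^-(v)&\text{if }s_n=1
\end{cases}
\qquad(r,r'\in C,\ n\ge0).
$$
The coordinate $s$ is constant on each line. So each of these maps takes a line
to a line by a left translation of $V$, which gives (C2). Its image lies in two
lines, which gives (C3). The collapses give (C1). Let $X\to Y$ be the extension
from Proposition \ref{machine}.

Put $a_s=(s,0,s,1)$. The map $s\mapsto y_{a_s}$ is continuous and one-to-one.
Let $s\ne s'$, say $s_n=0$ and $s'_n=1$. The folding with this $n$ and with
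$r=s$, $r'=s'$ fixes both $a_s$ and $a_{s'}$. A collapse with this $n$ and with
$\sigma=s+s'$ sends them into one $L$-orbit. By \eqref{e-omega}, the pair
$(y_{a_s},y_{a_{s'}})$ is recurrent and proximal. So $Y$ contains a strongly
scrambled Cantor set.

Now let $A\subset E$ be such that $\{x_a:a\in A\}$ is strongly scrambled. By
Proposition \ref{machine}(4) it suffices to show that $|A|\le5$.

Suppose that two distinct points $a,a'\in A$ both have $\lambda>0$. By
recurrence, $(\phi_ta,\phi_ta')\to(a,a')$ along a sequence of times. The image
of any member of $\Theta$ meets $\{\lambda>0\}$ within a single line, so these
pairs are eventually aligned. Then $(a,a')$ is aligned, which contradicts
Proposition \ref{machine}(3). Thus $A$ has at most one point with $\lambda>0$,
and in the same way at most one with $\lambda<0$.

Let $a,a'\in A$ be distinct points with $\lambda=0$. They have $s=c$, so their
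$V$-coordinates $v=(c,\ell)$ and $v'=(c',\ell')$ are different. Foldings do not
change $V$-coordinates. The first collapse applied in $\phi_t$, if there is one,
multiplies each of $v,v'$ on the left by $w$ or by $w(\sigma,h)$. It also makes
the pair aligned, so that $\rho$ does not change afterwards. Hence the distance
between the $V$-coordinates of $\phi_ta$ and $\phi_ta'$ is always at least
$$
\min\{\rho(v,v'),\ d_L(h\ell,\ell'),\ d_L(\ell,h\ell')\}.
$$
Proximality therefore forces $\ell'=h^{\pm1}\ell$. So the points of $A$ with
$\lambda=0$ have distinct $L$-coordinates, and if $\ell$ is one of these, they
all lie in $\{\ell,h\ell,h^{-1}\ell\}$. There are thus at most three such
points.
\end{proof}

Theorems \ref{lie}, \ref{nonlie} and \ref{strong} together give our main
result.

\begin{thm}\label{main}
Let $L$ be a compact metrizable group.
\begin{enumerate}
\item Li-Yorke chaos lifts through every $L$-extension of minimal systems if
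and only if $L$ is a Lie group.
\item Strong Li-Yorke chaos lifts through every $L$-extension of minimal
systems if and only if $L$ is trivial.
\end{enumerate}
\end{thm}

Two questions are suggested by these results, and we are unable to answer
them.

\begin{prob}
1.\ Suppose that every minimal extension of a minimal system $Y$ is chaotic.
Must $Y$ contain an uncountable proximal scrambled set? The converse holds by
Lemma \ref{proxlift}.

2.\ Can a non-chaotic minimal homeomorphism of a compact manifold have a
chaotic factor?
\end{prob}

\section{Table}\label{s-table}

The table shows which kinds of chaos lift through all extensions of minimal
systems in a given class. The column for uniform chaos is
\cite[Theorem 5.7]{AGHSY}. The other two columns come from
Theorems \ref{lie}, \ref{nonlie} and \ref{strong} and Corollary \ref{finite}.
Where Li-Yorke chaos fails to lift, an infinite scrambled set still survives by
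Theorem \ref{infinite}.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c}
extension & uniform & Li-Yorke & strong Li-Yorke\\
\hline
with a finite fiber & yes & yes & no\\
by a nontrivial Lie group & yes & yes & no\\
by a non-Lie group & yes & no & no\\
arbitrary & yes & no & no
\end{tabular}
\end{center}
\medskip
\caption{Lifting of chaos}
\end{table}

\end{document}
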